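\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbf P}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\HH}{\mathbf H}
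\newcommand{\UU}{\mathbf U}
\newcommand{\G}{\mathbf G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fr}{\mathscr F}
\newcommand{\Dc}{\check D}
\newcommand{\HL}{\mathrm{HL}(S,\V^\otimes)}
\newcommand{\HLM}{\mathrm{HL}(S,\V^\otimes,\M)}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\trans}{\mathrm{trans}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{On the density of typical mixed Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be an admissible graded-polarized integral variation of mixed Hodge structures on a smooth irreducible complex variety $S$. Khelifa proved that the Hodge locus of $\V$ is Zariski-dense as soon as its typical part is non-empty, and conjectured that the typical part is then itself Zariski-dense. We prove this conjecture whenever the period space of $\V$ is a mixed Shimura variety. No simplicity assumption is made, and exceptional factors are allowed. We also determine which Mumford-Tate groups occur on the typical locus. The typical points are constructed $p$-adically, over ramified extensions, and their Mumford-Tate groups are computed by combining $p$-curvature with the Ax-Schanuel theorem.

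For arbitrary $\V$, we show that the transverse Hodge locus of every likely type is Zariski-dense, with no restriction in weight $-2$, and we prove the conjecture unless the typical locus comes from isolated points.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $S$ is a smooth irreducible quasi-projective complex variety carrying an admissible graded-polarized integral variation of mixed Hodge structures $\V$. We write $(\PP,D)$ for its generic mixed Hodge class and $\Phi:S\to\Gamma\backslash D$ for its period map. The Hodge locus $\HL$ consists of the points whose Mumford-Tate group is smaller than $\PP$. It is the union of the special subvarieties, that is, of the components of the preimages under $\Phi$ of the subvarieties defined by strict subclasses $(\M,D_\M)\subsetneq(\PP,D)$.

Such a component $Z$ is \emph{$(\M,D_\M)$-transverse} if $\Phi(Z)$ meets the smooth locus of $\Phi(S)$ and has the expected codimension $\dim D-\dim D_\M$ in $\Phi(S)$. It is \emph{typical} if it is transverse for its own generic class. We denote by $\HL_\typ$ the union of the typical special subvarieties, and by $\HLM_\trans$ the union of those special subvarieties which are transverse for a $\PP(\Q)^+$-conjugate of $(\M,D_\M)$.

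\subsection*{The Zilber-Pink program and the typical locus}

The Zilber-Pink conjecture predicts that the atypical part of $\HL$ is not Zariski-dense. Its counterpart for the typical part is due to Baldi-Klingler-Ullmo \cite[Conj. 2.7]{BKU} in the pure case. Khelifa formulated it in general.

\begin{conjecture}[{\cite[Conj. 1.2(b)]{Kh}}]\label{conj}
If $\HL_\typ\neq\emptyset$, then $\HL_\typ$ is Zariski-dense in $S$.
\end{conjecture}

\begin{theorem}[{\cite[Thm. 1.4]{Kh}}]\label{khel}
If $\HL_\typ\neq\emptyset$, then $\HL$ is Zariski-dense in $S$.
\end{theorem}

The proof of Theorem \ref{khel} produces transverse subvarieties. To obtain the conjecture one must show that their Mumford-Tate groups do not drop further. When they have positive dimension in every factor, this follows from functional transcendence \cite{KU}, \cite[Cor. 1.6]{Kh}. When they are points, the question is arithmetic. It was recently settled by Baldi-Binyamini-Daw-Urbanik \cite[Thm. 1.4]{BBDU} for subvarieties of \emph{pure} Shimura varieties \emph{of abelian type} whose generic adjoint group is \emph{$\Q$-simple}. In that case they even obtain density for the euclidean topology. Their proof uses point counting and Masser-W\"ustholz estimates for abelian varieties.

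\subsection*{Variations of Shimura type}

We remove these three hypotheses, for the Zariski topology. Say that $\V$ is \emph{of Shimura type} if the types occurring in $\fp=\mathrm{Lie}(\PP)$ are among
\[
(-1,1),\ (0,0),\ (1,-1),\ (-1,0),\ (0,-1),\ (-1,-1).
\]
Equivalently, $(\PP,D)$ is a connected mixed Shimura datum \cite{Pin}. This covers all subvarieties of mixed Shimura varieties, and all families of $1$-motives.

For a normal subgroup $\NN\subset\PP$ whose radical is unipotent, let $q_\NN:D\to D/\NN$ be the quotient and $\Phi_{/\NN}$ the induced period map. Following \cite{ES,KU,Kh}, a subclass $(\M,D_\M)$ is \emph{$\V$-likely} if for all such $\NN$
\begin{equation}\label{likely}
\dim\Phi_{/\NN}(S)+\dim q_\NN(D_\M)\geqslant\dim D/\NN .
\end{equation}
Let $\HLM_\typ$ be the union of the typical special subvarieties whose generic class is conjugate to $(\M,D_\M)$ under $\PP^\ad(\Q)$.

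\begin{theorem}\label{main}
Let $\V$ be of Shimura type and let $(\M,D_\M)\subsetneq(\PP,D)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\HLM_\typ$ is non-empty;
\item[(ii)] $\HLM_\typ$ is Zariski-dense in $S$;
\item[(iii)] $(\M,D_\M)$ is $\V$-likely.
\end{itemize}
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds for every variation of Shimura type.
\end{corollary}

\begin{example}
In the next two cases (\ref{likely}) is automatic unless $\NN$ is finite.
\begin{itemize}
\item[(a)] Let $S_1,S_2\subset\mathcal A_g$ be Hodge generic, of positive and complementary dimensions. The pairs of isogenous abelian varieties with Mumford-Tate group $\mathbf{GSp}_{2g}$ are Zariski-dense in $S_1\times S_2$.
\item[(b)] Let $S\subset\mathcal A_g$ be Hodge generic of dimension $g$, and let $\sigma$ be a non-torsion section of the universal family over $S$. The points $s$ such that $\sigma(s)$ is torsion and $A_s$ has Mumford-Tate group $\mathbf{GSp}_{2g}$ are Zariski-dense in $S$.
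\end{itemize}
\end{example}

\begin{remark}
Theorem \ref{main} is false for the euclidean topology \cite[Ex. 1.13]{Kh}. Here is a variant of that example. Take $S=\Gm$ with period map $x\mapsto(x,a)\in\Gm^2$, where $|a|=1$ and $a$ is not a root of unity. The roots of unity are typical, and the whole Hodge locus lies on the unit circle. As $h_\fp^{-1,-1}=2$, this answers \cite[Question 1.15]{Kh} negatively.
\end{remark}

\subsection*{Arbitrary variations}

Two further results hold without any assumption on $\V$.

\begin{theorem}\label{thmtrans}
For $(\M,D_\M)\subsetneq(\PP,D)$, the locus $\HLM_\trans$ is Zariski-dense if $(\M,D_\M)$ is $\V$-likely, and is empty otherwise.
\end{theorem}

The second assertion is \cite[Cor. 8.3]{Kh}. The first was known when $\Gr^W_{-2}\fp=0$ \cite[Thm. 1.11]{Kh}, or if the type is not prescribed \cite[Thm. 1.14]{Kh}. Call a strict subclass \emph{maximal} if its domain is maximal among those of strict subclasses.

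\begin{theorem}\label{thmpos}
Let $(\M,D_\M)$ be maximal and $\V$-likely. Assume that (\ref{likely}) is strict for those $\NN$ such that $D_\M$ is a union of fibers of $q_\NN$. Then $\HLM_\typ$ is Zariski-dense.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. It remains open when $\V$ is not of Shimura type and every maximal likely subclass cuts out isolated points in some quotient of the period image. Our treatment of isolated points uses that Hodge tensors are crystalline, which is not known for general variations.

\subsection*{The method}

We start from a transverse point $z$, which may be atypical, and move it $p$-adically. For a suitable prime $p$, the $p$-adic period map fails to be injective at distance $|p|^{1/(p-1)}$ from $z$, just as the logarithm vanishes at the $p$-th roots of unity. This yields a new transverse point $s$, defined over a totally ramified extension of degree $p-1$ with uniformizer $\pi$. An extra Hodge tensor at $s$ would force the period of $s$ to satisfy an equation of bounded degree with \emph{unramified} coefficients. Modulo $p$, the point $s$ is an arc in the variable $\pi$, and its period is the period of that arc, twisted by the exponential of a $p$-curvature. For large $p$, the Ax-Schanuel theorem forbids such an equation.

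The use of crystalline rationality on a residue disc to constrain Hodge loci goes back to Maulik-Poonen \cite{MP}. The model for the point $s$ is the description of special subvarieties by torsion cosets in Serre-Tate coordinates \cite{Noo}. The prime $p$ is chosen by Ogus' argument for the existence of ordinary primes \cite{Ogu}.

\subsection*{Organization of the paper}

Sect. \ref{s2} expresses likeliness in terms of frames, and Sect. \ref{s3} proves Theorem \ref{thmtrans}. Sect. \ref{s4} proves Theorem \ref{thmpos} and the estimate for arcs. Sect. \ref{s5} studies $p$-adic period maps, and Sect. \ref{s6} proves Theorem \ref{main}. The results we quote on integral models are collected in Theorem \ref{input}.

\subsection*{Conventions and notations}

We use the language of \cite[Sect. 2--5]{Kh}. For a subclass $(\M,D_\M)$ we always take $\M$ to be the Mumford-Tate group of a very general point of $D_\M$; this does not change $D_\M$. We write $\fm=\mathrm{Lie}(\M)$ and $\PP^\ad=\PP/Z(\PP)$. When proving density we freely replace $S$ by a finite \'etale cover or a dense open subset. In particular we may then assume, by \cite{BBT}, that $\Phi$ is a submersion onto an open subset of the smooth locus of its image.

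\section{Frames and the likeliness condition}\label{s2}

\subsection{Frames}

\begin{setting}\label{setting}
Let $V$ be a reference fiber of $\V_\Q$, so that $\PP\subset\mathbf{GL}(V)$. Let $\HH$ be the algebraic monodromy group and $(\cV,\nabla,F)$ the algebraic filtered flat bundle of $\V$. We assume that the monodromy lies in a neat arithmetic subgroup of $\PP(\Q)^+$. A path to $s\in S$ gives an isomorphism $\beta_s:V_\C\to\cV_s$ and a point $h(s)\in D$.

Fix $(\M,D_\M)\subsetneq(\PP,D)$ and put $c=\dim D-\dim D_\M$. Fix a point of $D_\M$, with Hodge filtration $F_0$ and its canonical bigrading. If $\LL\subset\PP$ is connected and either is normal or contains $\M$, put
\[
\Dc_\LL=\LL(\C)F_0,\qquad \fn_\LL=\bigoplus_{i<0}\mathrm{Lie}(\LL)^{i,j}.
\]
We regard $\fn_\LL$ as an open subset of $\Dc_\LL$ through $u\mapsto\exp(u)F_0$. Finally $\Dc=\Dc_\PP$, $\fn=\fn_\PP$ and $\fe=\fn_\M\cap\fn_\HH$.
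\end{setting}

For $\NN$ normal, let $c_\NN$ be the codimension of $\fn_\M\cap\fn_\NN$ in $\fn_\NN$. Then (\ref{likely}) reads
\begin{equation}\label{likely2}
\dim\Phi_{/\NN}(S)\geqslant c-c_\NN .
\end{equation}
By the theorem of the fixed part, $\Phi_{/\HH}$ is constant. Hence the Mumford-Tate group of every point of $S$ surjects onto $\PP/\HH$. If $(\M,D_\M)$ is likely, it also follows that
\begin{equation}\label{dime}
\dim\fe=\dim\Dc_\HH-c .
\end{equation}

A \emph{frame} over $s$ is an isomorphism $\omega\in\beta_s\PP(\C)$ with $\omega F_0=F_s$. The group $\PP$ is the fixator of finitely many tensors, and these define algebraic flat sections. So the frames form an algebraic principal bundle $\Fr\to S$ under the stabilizer of $F_0$ in $\PP_\C$. This group is connected, so $\Fr$ is smooth and irreducible. A frame defines a germ of period map
\[
\varpi_\omega:(S,s)\to(\Dc_\HH,F_0),\qquad s'\mapsto\omega^{-1}\tau_{s'}F_{s'},
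\]
where $\tau_{s'}:\cV_{s'}\to\cV_s$ is parallel transport. Its jets depend algebraically on $\omega$, because $\nabla$ and $F$ are algebraic.

\begin{definition}
A frame $\omega$ over $s$ is
\begin{itemize}
\item \emph{transverse} if $\varpi_\omega$ is transverse to $\Dc_\M$ in $\Dc$ at $s$;
\item \emph{rational} if $\omega=\beta_sgm$ with $m\in\M(\C)$, $g\in\PP(\Q)$ and $h(s)\in gD_\M$;
\item \emph{exact} if it is rational and the Mumford-Tate group of $h(s)$ equals $g\M g^{-1}$.
\end{itemize}
\end{definition}

The transverse frames form a Zariski-open subset $\Fr^\circ\subset\Fr$. If $\omega\in\Fr^\circ$ is rational, then $\varpi_\omega^{-1}(\Dc_\M)$ is a germ of a $(g\M g^{-1},gD_\M)$-transverse special subvariety. If $\omega$ is moreover exact, this subvariety is typical, with generic class $(g\M g^{-1},gD_\M)$.

\subsection{Characterization of likeliness}

We use the Ax-Schanuel theorem in the following form.

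\begin{theorem}[\cite{And,Chi,GK}]\label{AS}
Let $\omega$ be a frame over a Hodge generic point $s$, and $C\subset S$ an irreducible analytic germ at $s$. Let $Y$ be the Zariski closure of $C$, and $\NN$ the algebraic monodromy group of $Y$. Then $\NN$ is normal in $\PP$, its radical is unipotent, and $\varpi_\omega(C)\subset\Dc_\NN$. The Zariski closure $\Sigma$ of $\varpi_\omega(C)$ satisfies
\[
\dim C\leqslant\dim Y+\dim\Sigma-\dim\Dc_\NN .
\]
\end{theorem}

Indeed $Y$ contains $s$, so its generic Mumford-Tate group is $\PP$, and the first assertions follow from \cite{And}. The inequality is the theorem of \cite{Chi,GK} on the smooth locus of $Y$, since $C$ lies in no strict subvariety of $Y$.

Call $s$ \emph{very general} if it is Hodge generic and each of the countably many maps $\Phi_{/\NN}$ has maximal rank at $s$. The next lemma is a variant of arguments in \cite{ES,KU} and \cite[Sect. 7]{Kh}.

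\begin{lemma}\label{lik}
The following are equivalent:
\begin{itemize}
\item[(i)] $(\M,D_\M)$ is $\V$-likely;
\item[(ii)] $\varpi_\omega^{-1}(\Dc_\M)$ has codimension $c$ for every frame $\omega$ over a very general point;
\item[(iii)] $\varpi_\omega^{-1}(\Dc_\M)$ has codimension $c$ for some frame $\omega$;
\item[(iv)] $\Fr^\circ\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i), and apply Theorem \ref{AS} to a component $C$ of the germ in (ii). As $Y$ lies in a fiber of $\Phi_{/\NN}$, we get from (\ref{likely2})
\[
\dim C\leqslant\dim Y-c_\NN\leqslant\dim S-\dim\Phi_{/\NN}(S)-c_\NN\leqslant\dim S-c.
\]
This gives (ii), which implies (iii).

Assume (iii). The pairs $(g,s')$ near $(1,s)$ with $\varpi_\omega(s')\in g\Dc_\M$ form a submanifold of codimension $c$ of $\PP(\C)\times S$. Its projection to $\PP(\C)$ has a fiber of the expected dimension, so it is a submersion at some point $(g,s')$. There $\varpi_\omega$ is transverse to $g\Dc_\M$, which gives a transverse frame over $s'$.

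Finally, transversality survives composition with $q_\NN$, so (iv) implies (i).
\end{proof}

\section{The transverse Hodge locus of prescribed type}\label{s3}

\begin{proposition}\label{ratdense}
If $(\M,D_\M)$ is $\V$-likely, the rational frames with $g\in\PP(\Q)^+$ are Zariski-dense in $\Fr$.
\end{proposition}

\begin{proof}
Let $\mathscr U\subset\Fr^\circ$ be open and non-empty, and put $\UU=\exp(W_{-2}\fp)$.

\emph{Step 1: the case $\UU\subset\M$.} Then $\PP(\R)^+D_\M=D$ by \cite[Lem. 8.5]{Kh}. Choose a very general point $s$, an element $g_0\in\PP(\R)^+$ with $h(s)\in g_0D_\M$, and $m_0\in\M(\C)$ such that $\beta_sg_0m_0$ is a frame. Let $\mathscr Y$ be the germ at $(g_0,m_0,s)$ of
\[
\{(g,m,s')\in\PP(\C)\times\M(\C)\times S\ :\ \beta_{s'}gm\in\Fr\}.
\]
It is isomorphic to a germ of $\Fr\times\M(\C)$, hence smooth. By Lemma \ref{lik}(ii), the fiber of $\mathscr Y\to\PP(\C)$ over $g_0$ has dimension $d=\dim\mathscr Y-\dim\PP$. Adding $d$ holomorphic functions, we obtain a finite surjective map of germs $\mathscr Y\to\PP(\C)\times\C^d$.

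The points of $\mathscr Y$ whose frame is outside $\mathscr U$ form a strict analytic subgerm, and so does their image. This image cannot contain the germ of $\PP(\Q)^+\times\C^d$. Indeed $\PP(\Q)^+$ is dense in $\PP(\R)^+$, and a holomorphic germ at $g_0$ vanishing on $\PP(\R)$ is zero. Since $D_\M$ is open in $\Dc_\M$, we obtain a rational frame in $\mathscr U$.

\emph{Step 2: the general case.} Put $\LL=\M\UU$. As $\Fr^\circ\neq\emptyset$, Griffiths transversality gives $\fp_\C=\fm_\C+F^{-1}\fp$. By Hodge symmetry, $W_{-2}(\fp/\fm)$ is of type $(-1,-1)$. In particular $W_{-3}\fp\subset\fm$, so $\UU\cap\M$ is normal in $\LL$ and $\UU'=\UU/(\UU\cap\M)$ is a vector group, say of dimension $r$. We may assume $r>0$. Being the Mumford-Tate group of a point of $D_\M$, the group $\M$ acts on $\UU'$ by scalars. We get a surjection $\LL\to\UU'\rtimes\Gm$ under which $\M$ is the preimage of $\Gm$. Thus $D_\M$ is the fiber of $D_\LL\to\UU'(\C)$ over $0$, and the stabilizer of $F_0$ in $\LL(\C)$ lies in $\M(\C)$.

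By Step 1, or trivially if $\LL=\PP$, the set $\mathscr U$ contains a frame $\omega=\beta_sgl$ which is rational for $\LL$, with $g\in\PP(\Q)^+$. The smooth germ $\varpi_\omega^{-1}(\Dc_\LL)$ is a branch of an algebraic subvariety. Let $S_1$ be a finite cover of the smooth locus of its normalization, on which the monodromy lies in $g\LL(\Q)^+g^{-1}$. The frames over $S_1$ lying in $\beta g\LL(\C)$ form an irreducible variety $\Fr_1$, whose image meets $\mathscr U$.

The quotient $\UU'\rtimes\Gm$ defines an admissible extension of $\Z(0)$ by $\Z(1)^r$ on $S_1$, that is, a morphism $a:S_1\to\Gm^r$. As $\omega$ is transverse for $\M$, the morphism $a$ is dominant. If $a(s')$ is torsion, then $h(s')\in guD_\M$ for some $u\in\UU(\Q)$. By the remark on stabilizers, every frame of $\Fr_1$ over $s'$ is then rational for $\M$. Torsion points are Zariski-dense in $\Gm^r$, so these frames are dense in $\Fr_1$, and one of them lies in $\mathscr U$.
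\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtrans}]
If $(\M,D_\M)$ is likely, Lemma \ref{lik} and Proposition \ref{ratdense} give rational transverse frames over a Zariski-dense set of points. Conversely, suppose $\HLM_\trans\neq\emptyset$. Then Lemma \ref{lik}(iii) holds on the smooth locus of the period image, and likeliness depends only on that image.
\end{proof}

\section{Drops of the Mumford-Tate group}\label{s4}

In this section we work in Setting \ref{setting} and assume that $(\M,D_\M)$ is likely and maximal. For a connected normal subgroup $\NN$, the domain of $\NN\M$ is then $D_\M$ or $D$. So one of the following holds:
\begin{itemize}
\item[(A)] $D_\M$ is a union of fibers of $q_\NN$, and $\Dc_\NN\subset\Dc_\M$;
\item[(B)] $\NN\M=\PP$, and $g\Dc_\M\cap\Dc_\NN$ has codimension $c$ in $\Dc_\NN$ for all $g\in\PP(\C)$.
\end{itemize}

\subsection{Equations of bounded degree}

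\begin{lemma}\label{degree}
There is an integer $\delta$ with the following property. Let $\kappa\subset\C$ be a field of definition of $F_0$ and $\fe$. Let $G\subset\PP_\C$ be a connected subgroup defined over $\kappa$, with $G\HH_\C=\PP_\C$. Let $F\in\fe\subset\Dc$ be a filtration split by a cocharacter of $G$. If $\dim GF<\dim D_\M$, then some non-zero polynomial on $\fe$, of degree at most $\delta$ and with coefficients in $\kappa$, vanishes on $\fe\cap GF$.
\end{lemma}

\begin{proof}
The orbit $GF$ maps equivariantly onto the compact dual of $D/\HH$. Its fibers therefore have dimension less than $\dim D_\M-\dim D/\HH$, which equals $\dim\fe$ by (\ref{dime}). Since $GF$ is open in its closure and meets $\fe$, this closure does not contain $\fe$.

Let $\fn'\subset\mathrm{Lie}(G)$ be the sum of the negative weight spaces of the cocharacter. It is a linear space of nilpotent matrices, and $\exp(\fn')F$ is dense in $GF$. Hence, in the Pl\"ucker embedding of the flag variety, the degree of $\overline{GF}$ is bounded in terms of $\dim V$.

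Every cocharacter of $G$ is conjugate into a fixed maximal torus. So there are at most $(\dim V)!$ orbits of filtrations of the given type which are split by a cocharacter of $G$. Thus the union $\Omega$ of the $\mathrm{Aut}(\C/\kappa)$-conjugates of $\overline{GF}$ is a variety of bounded degree, defined over $\kappa$. It does not contain $\fe$, which is irreducible and defined over $\kappa$. As $\Omega$ is cut out by forms over $\kappa$ of bounded degree, one of them restricts to the required polynomial.
\end{proof}

We fix such a $\delta$.

\begin{proof}[Proof of Theorem \ref{thmpos}]
For $\omega\in\Fr^\circ$, let $C_\omega$ be the smooth germ $\varpi_\omega^{-1}(\Dc_\M)$. Its image lies in $\fe$. Let $\mathscr B\subset\Fr^\circ$ be the set of $\omega$ such that a non-zero polynomial on $\fe$ of degree at most $\delta$ vanishes on this image. It is Zariski-closed, since the jets of $\varpi_\omega$ are algebraic and the polynomial ranges over a projective space.

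Let $\omega\in\Fr^\circ$ lie over a very general point, and apply Theorem \ref{AS} to $C_\omega$. In case (A), the fiber of $\Phi_{/\NN}$ containing $C_\omega$ would have codimension greater than $c$, which is absurd. In case (B),
\[
\dim S-c\leqslant\dim Y+\dim\Sigma-\dim\Dc_\NN\leqslant\dim Y-c .
\]
So $Y=S$, $\NN=\HH$ and $\dim\Sigma=\dim\fe$. Thus $\omega\notin\mathscr B$.

By Proposition \ref{ratdense}, the rational frames $\omega=\beta_sgm$ in $\Fr^\circ-\mathscr B$ are dense. For such a frame let $\M'\subset g\M g^{-1}$ be the generic Mumford-Tate group of $C_\omega$, and put $G=(gm)^{-1}\M'_\C\,gm$. Then $\varpi_\omega(C_\omega)\subset GF_0$, so Lemma \ref{degree} gives $\dim D_{\M'}=\dim D_\M$. Hence $\M'=g\M g^{-1}$, and $C_\omega$ is a germ of a typical special subvariety.
\end{proof}

\subsection{Twisted arcs}

When $\dim S=c$ the germ $C_\omega$ is a point. We replace it by the arc obtained by moving $\Dc_\M$ along a unipotent one-parameter group. The passage from very general points to a Zariski-open set is as in the proofs of the geometric Zilber-Pink theorem \cite{BKU,BU}.

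\begin{proposition}\label{arc}
Assume $\dim S=c$. There are an integer $n\geqslant2$ and a dense open subset $\Fr^*\subset\Fr^\circ$ such that, for $\omega\in\Fr^*$ over $s$, there is no triple consisting of
\begin{itemize}
\item an element $\psi\in\fp_\C$ which is nilpotent on $V_\C$,
\item a jet $\gamma\in S(\C[T]/T^n)$ with $\gamma(0)=s$ and $\gamma'(0)\neq0$,
\item a non-zero polynomial $f$ on $\fe$ of degree at most $\delta$,
\end{itemize}
for which $\eta=\exp(T\psi)\,\varpi_\omega(\gamma)$ lies in $\fe$ and satisfies $f(\eta)=0$ modulo $T^n$.
\end{proposition}

\begin{proof}
Given $\omega\in\Fr^\circ$ and $\psi$, the implicit function theorem gives a unique analytic arc $\gamma$ through $s$ such that $\eta$ lies in $\Dc_\M$. A jet as in the statement is a truncation of this arc. The Taylor coefficients of $\gamma$ and $\eta$ depend algebraically on $(\omega,\psi)$.

Consider the variety of triples $(\omega,\psi,f)$ with $\gamma'(0)\neq0$. In it, the conditions ``$\eta\in\fe$ and $f(\eta)=0$ modulo $T^n$'' define a decreasing sequence of closed subsets. Choose $n$ from which this sequence is constant, and let $\mathscr B\subset\Fr^\circ$ be the image of the limit. It is constructible. So it suffices to show that $\mathscr B$ contains no frame over a Hodge generic point.

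Suppose it does, and apply Theorem \ref{AS} to the image of $\gamma$. In case (A), transversality would make $\gamma$ constant. So we are in case (B), and $\varpi_\omega(\gamma)$ lies in
\[
\bigcup_{t\in\C}\big(\exp(-t\psi)\Dc_\M\cap\Dc_\NN\big).
\]
As $\psi$ is nilpotent, this set is constructible, of dimension at most $\dim\Dc_\NN-c+1$. Theorem \ref{AS} gives $\dim Y\geqslant c$, so $Y=S$ and $\NN=\HH$.

But $\varpi_\omega(\gamma)$ also lies in $\bigcup_t\exp(-t\psi)\{u\in\fe:f(u)=0\}$. Hence $\dim\Sigma\leqslant\dim\fe=\dim\Dc_\HH-c$, and Theorem \ref{AS} now gives $1\leqslant0$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic period maps of mixed Shimura varieties}\label{s5}

\subsection{Recollections on integral models}

\begin{setting}\label{standard}
Call $(\PP,D)$ \emph{standard} if it is a subclass of a product of
\begin{itemize}
\item pure or mixed Shimura data of Siegel type \cite[2.25]{Pin}, genus $0$ being allowed, and
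\item an adjoint Shimura datum $(\G,D_\G)$ whose $\Q$-simple factors have real rank at least $2$.
\end{itemize}
We then take $V=V_1\oplus\fg$, where $V_1$ is the sum of the standard representations of the Siegel factors and $\fg=\mathrm{Lie}(\G)$. Let $X=\Gamma\backslash D$, for a small congruence subgroup $\Gamma$. On $X$, the summand $V_1$ is the realization of a $1$-motive. The summand $\fg$ is pulled back from a Shimura variety $X_\G$ for $\G$, which we take with all its connected components.

These objects, the bundle $(\cV,\nabla,F)$ and the flat tensors defining $\PP$ are defined over a number field $E\subset\C$. We spread them out to smooth models over $\cO_E[1/b]$, denoted by the same letters, and enlarge $b$ freely. The flat tensors define a subbundle $\fp_\dR\subset\mathrm{End}(\cV)$. The Kodaira-Spencer maps identify $TX$ with $\fp_\dR/F^0$ and $TX_\G$ with $\fg_\dR/F^0$.

For $p\nmid b$ we put
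\[
k=\overline{\mathbb F}_p,\quad W=W(k),\quad K_0=W[1/p],\quad \cO=W[\pi]\ \text{ with }\pi^{p-1}=-p .
\]
We fix an embedding $\cO_E[1/b]\to W$ and an $E$-isomorphism $\overline{K_0}\cong\C$. Through the latter, $\cO$-points are also complex points.
\end{setting}

\begin{theorem}\label{input}
For $b$ sufficiently divisible, the following hold.
\begin{itemize}
\item[(a)] The $p$-adic completions of $\cV$ on $X$ and of $\fg_\dR$ on $X_\G$ underlie Fontaine-Laffaille modules. The associated crystalline local systems are the $p$-adic realizations of $V$ and $\fg$.
\item[(b)] On pure Shimura varieties, the $p$-adic de Rham comparison is compatible with tensor operations, Hecke correspondences and morphisms of Shimura data.
\item[(c)] The locus of integral points of $X_\G$ is stable under Hecke correspondences at $p$.
\item[(d)] Consider a point over a number field of any $\Q$-simple adjoint Shimura variety, and the Galois representations on the Lie algebra at that point. At almost all places $v$, the crystalline Frobenius and the $\ell$-adic geometric Frobenii, for $v\nmid\ell$, have the same characteristic polynomial. It is rational, and its roots have absolute value $1$.
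\end{itemize}
\end{theorem}

For $V_1$, assertion (a) is Dieudonn\'e theory \cite{AB,Fal}. For $\fg$ it is due to Esnault-Groechenig \cite{EG}, \cite[Appendix]{PST}; see also \cite{BST,HKKP}. Assertion (b) is \cite[Thm. 1.2]{DLLZ}, extending \cite{Bla}. Assertion (c) holds because integrality is detected by the $\ell$-adic local system \cite{PST}, \cite[Sect. 2]{BST}. For abelian type, (d) follows from \cite[Cor. 2.3.1]{Kis}. In the other cases it is \cite{KP} and \cite[Thm. 1.1]{HKKP}, and purity follows from \cite[Prop. VII.7]{Laf}, as the geometric monodromy is dense in a semisimple group.

\subsection{The period map at radius \texorpdfstring{$|\pi|$}{|pi|}}

Let $z\in X(W)$, with reduction $\bar z$. Choose \'etale coordinates $x_1,\dots,x_d$ centered at $z$ and a basis of $\cV$ adapted to $F$. Let $B_X(z)\subset X(\cO)$ be the set of points $x=\pi y$ with $y\in\cO^d$. Parallel transport $\tau_x:\cV_x\to\cV_z$ is given by
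\[
\tau_x=\sum_{j\in\mathbb N^d}A_j\frac{x^j}{j!},
\]
where $A_j$ is the matrix of $\nabla^j$ at $z$. The \emph{period} $\varpi(x)=\tau_xF_x$ lies in the orbit of $F_z$ under the fixator of the flat tensors. We take coordinates on this orbit, centered at $F_z$, in which $d\varpi$ is the identity at $z$.

The $p$-curvatures $\psi_i=A_{pe_i}\bmod p$ commute. They are nilpotent by Theorem \ref{input}(a), and they lie in $\fp_\dR$ because they kill the flat tensors. For $v\in T_{\bar z}X=k^d$, put $\psi(v)=\sum v_i^p\psi_i$, and let $\Theta(v)$ be its class in $\fp_{\dR,\bar z}/F^0=T_{\bar z}X$. The $p$-linear operator $\Theta$ depends only on $\bar z$. We may assume $p>\dim V+3$.

\begin{lemma}\label{taylor}
\begin{itemize}
\item[(i)] The map $y\mapsto\varpi(\pi y)/\pi$ is given by restricted power series over $\cO$. Its reduction modulo $\pi$ is $v\mapsto v+\Theta(v)$.
\item[(ii)] If $y\in\cO^d$ has reduction $v\in k^d$, then over $\cO/p=k[\pi]/\pi^{p-1}$ one has
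\[
\tau_{\pi y}=\exp\big(\pi\psi(v)\big)\sum_{0\leqslant a_i<p}A_a\frac{(\pi y)^a}{a!}.
\]
\item[(iii)] $\Theta$ is induced by $-p\varphi$, where $\varphi$ is the Frobenius of $\mathrm{End}(\cV_z)[1/p]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $j=a+pj'$ with $0\leqslant a_i<p$. The $p$-curvature is linear, so $A_j\equiv\psi^{j'}A_a\bmod p$. It is nilpotent, so $A_j\to0$. The $\pi$-adic valuation of $\pi^{|j|}/j!$ is the sum of the base $p$ digits of the $j_i$. By Wilson's theorem, $\pi^p/p!\equiv\pi\bmod p$. Therefore
\[
\tau_{\pi y}\equiv1+\pi\sum_i\big(y_iA_{e_i}+y_i^p\psi_i\big)\bmod\pi^2
\]
as restricted power series, which gives (i). For (ii), use in addition that $j!/\big(a!\,j'!\,(p!)^{|j'|}\big)\equiv1\bmod p$, and that $y_i^p=v_i^p$ in $\cO/p$.

Assertion (iii) is a form of Katz's formula \cite{Kat}. Let $\phi(x)$ be the matrix of Frobenius for the lift $x_i\mapsto x_i^p$. Strong divisibility gives $\phi(x)=C(x)\phi(0)$, with $C$ invertible over $W[[x]]$. Horizontality gives
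\[
\tau_xC(x)=\phi(0)\,\tau^\sigma_{x^p}\,\phi(0)^{-1}=1+\sum_ix_i^p\varphi(A_{e_i})+O(x^{2p}),
\]
where $\sigma$ is the Frobenius of $W$. So $A_{pe_i}/p!-\varphi(A_{e_i})$ is integral, that is, $\psi_i\equiv-p\varphi(A_{e_i})$. Now $A_{e_i}$ represents the Kodaira-Spencer class of $\partial/\partial x_i$ modulo $F^0\mathrm{End}(\cV_z)$, and $\varphi$ is integral on $F^0\mathrm{End}(\cV_z)$.
\end{proof}

The map $v\mapsto v+\Theta(v)$ is \'etale and surjective. By Hensel's lemma, $\varpi$ maps $B_X(z)$ onto $\pi\cO^d$. Moreover, two points which have the same period and are congruent modulo $\pi^2$ are equal.

\subsection{Hodge tensors and periods}

\begin{lemma}\label{crys}
Let $x\in B_X(z)$ and let $t$ be a Hodge tensor at the complex point $x$, with de Rham realization $t_\dR$. Then $\tau_x(t_\dR)$ is $K_0$-rational and fixed by $\varphi$.
\end{lemma}

\begin{proof}
By Theorem \ref{input}(a), the crystalline module of the Galois representation at $x$ is $\cV_z[1/p]$, mapped into $\cV_x[1/p]$ by $\tau_x^{-1}$. It does not change under finite extensions, as $k$ is algebraically closed. So it suffices to show that the $p$-adic realization of $t$ is fixed by an open subgroup of the Galois group, and is carried to $t_\dR$ by the comparison isomorphism.

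That isomorphism is horizontal. Hence both properties propagate along a connected rigid family of integral points on which $t$ is a flat Hodge tensor; this is Principle B of \cite{Bla}. Consider the mixed Shimura variety attached to the Mumford-Tate group of $x$, and its fiber through $x$ over its pure quotient. This fiber is a torsor under a torus over an abelian variety with good reduction. Its integral points form a torsor under the maximal bounded subgroup of the torus, over the same abelian variety, and so form a connected family. They include the torsion points of the fiber, where the mixed Hodge structure splits over $\Q$. At such a point $t$ is a Hodge tensor on a pure Shimura variety. The claim then follows from Theorem \ref{input}(b), applied to the smallest Shimura subdatum through that point.
\end{proof}

\begin{lemma}\label{isog}
If $x,x'\in B_X(z)$ have the same period, then $\tau_{x'}^{-1}\tau_x$ is the complexification of an isomorphism of mixed $\Q$-Hodge structures.
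\end{lemma}

\begin{proof}
We treat the summands $V_1$ and $\fg$ separately.

\emph{Step 1: the $1$-motive.} The $1$-motives at $x$ and $x'$ have the same reduction modulo $\pi$. For $m$ large, multiplication by $p^m$ on this reduction lifts to a morphism of their $p$-divisible groups over $\cO/p$. On the crystals evaluated at $\cO$ it induces $p^m\tau_{x'}^{-1}\tau_x$, which respects the Hodge filtrations. By Grothendieck-Messing theory it lifts to $\cO$. By the Serre-Tate theorem for $1$-motives \cite{BM} and Grothendieck's existence theorem, it comes from an isogeny of $1$-motives.

For $\fg$ we work on $X_\G$. We show that $\tau_{x'}^{-1}\tau_x$ is induced by a Hecke correspondence, using an analogue of the quotient by the canonical subgroup.

\emph{Step 2: a contracting branch of a Hecke correspondence.} The map $p\varphi$ makes $\fg_\dR$ an $F$-crystal. In a given component of the $p$-adic completion of $X_\G$, let $\mathfrak U$ be a non-empty affine open on which its unit-root rank is constant. Let $\mathcal N\subset\fg_\dR|_{\mathfrak U}$ be the unit-root subcrystal. Since $p\varphi$ kills $F^0$ modulo $p$, it is a Fontaine-Laffaille submodule concentrated in Hodge degree $-1$. By Lemma \ref{taylor}(iii), its image in the tangent bundle modulo $p$ is the stable image of $\Theta$.

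Let $\mathcal N_p\subset\fg_{\Z_p}$ be the corresponding local subsystem. Its only Hodge-Tate weight is that of $\Q_p(1)$, while the weights of $\fg$ are among those of $\Q_p(i)$, $|i|\leqslant1$. Hence $[\mathcal N_p,\mathcal N_p]=0$ and $\ad(\mathcal N_p)^3=0$. So the monodromy over the generic fiber of $\mathfrak U$ normalizes the unipotent group $\exp(\mathcal N_p\otimes\Q_p)$. By \cite{BT}, it lies in a parabolic subgroup whose unipotent radical contains that group.

We may assume that the level at $p$ is $\G(\Z_p)$, for a reductive model. The parabolic is then defined by a cocharacter $\lambda$ over $\Z_p$, with positive weights on its unipotent radical. Its $\Z_p$-points fix the coset $\lambda(p)^{-1}\G(\Z_p)$. So the associated Hecke correspondence has a section over the generic fiber of $\mathfrak U$. This gives a rigid analytic map $\rho$ to $X_\G$, and a horizontal filtered isomorphism $\alpha:\fg_\dR[1/p]\to\rho^*\fg_\dR[1/p]$. By Theorem \ref{input}(c), $\rho$ takes integral values. It therefore extends to an admissible blow-up of $\mathfrak U$, and to $\mathfrak U$ itself after shrinking.

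The \'etale lattice at $\rho(x)$ is $\mathrm{Ad}(\lambda(p))^{-1}\fg_{\Z_p}$, which contains $p^{-1}\mathcal N_p$. By Theorem \ref{input}(b) and the full faithfulness of the Fontaine-Laffaille functor, $\alpha(\mathcal N)\subset p\,\rho^*\fg_\dR$ at every $W$-point. The differential $d\rho$ is induced by $\alpha$ on $\fg_\dR/F^0$. Therefore $d\rho$ kills the stable image of $\Theta$ modulo $p$.

Suppose that $x,x'$ lie in $\mathfrak U$, and write $x'=x+\pi y$. By Lemma \ref{taylor}(i), the reduction $v$ of $y$ satisfies $v=-\Theta(v)$, so it lies in the stable image. Hence $\rho(x)\equiv\rho(x')\bmod\pi^2$. These two points have the same period, so they are equal. As $\alpha$ is horizontal, $\tau_{x'}^{-1}\tau_x=\alpha_{x'}^{-1}\alpha_x$. This is the tautological isomorphism on the composite $\mathscr T$ of the Hecke correspondence with its transpose.

\emph{Step 3: continuation.} Over a coordinate chart, let $\mathfrak R$ be the formal $\cO$-scheme of pairs $(x,y)$ such that transport from $x+\pi y$ to $x$ respects the filtrations. We define it by the equations of Lemma \ref{taylor}(i), with variable center $x$. They reduce to $y+\Theta_x(y)=0$, so $\mathfrak R$ is \'etale over the chart. Thus in each connected component of $\mathfrak R$, the $\cO$-points above $\mathfrak U$ lie in no strict closed analytic subset of the generic fiber.

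Transport defines an analytic map from this generic fiber to the variety $\mathrm{Isom}(\mathrm{pr}_1^*\fg_\dR,\mathrm{pr}_2^*\fg_\dR)$ over $X_\G\times X_\G$. The image of $\mathscr T$ in this variety is Zariski-closed, because $\mathscr T$ is finite over $X_\G\times X_\G$. By Step 2 it contains the images of the $\cO$-points above $\mathfrak U$. Hence it contains the image of the whole component.
\end{proof}

\subsection{The choice of the prime}

Let $Z\to X$ be the mixed Shimura variety of a strict subclass $(\M,D_\M)$, spread out as above. At a point of $Z$ the $p$-curvatures along $Z$ kill the tensors defining $\M$. So $\Theta$ preserves $TZ$, and acts on $TX/TZ$.

\begin{lemma}\label{prime}
Let $z_0$ be a point of $Z$ over a number field. At infinitely many places, $\Theta$ is not nilpotent on the fiber of $TX/TZ$ at the reduction of $z_0$.
\end{lemma}

\begin{proof}
We follow \cite{Ogu}. Some weight graded piece $\Lambda$ of $\fp/\fm$ has $F^0\Lambda\neq\Lambda_\C$. Put $r=\dim\Lambda$, and enlarge the number field as needed. At almost all places $v$, the $\ell$-adic and crystalline realizations of $\Lambda$ at $z_0$ have a common Frobenius trace $a_v\in\Q$, with $|a_v|\leqslant r$. Indeed, in weight $-2$ we have $\Lambda=\Q(1)^r$. In weight $-1$ it is the first homology of an isogeny factor of the abelian part of the $1$-motive. In weight $0$ we apply Theorem \ref{input}(d) to the simple ideals of $\Gr^W_0\fp$ and $\Gr^W_0\fm$, the centers being trivial representations. The number $a_v$ is integral at all primes other than the residue characteristic.

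Fix a good prime $\ell>2r$, and assume that Galois acts trivially modulo $\ell$ on a lattice of $\Lambda_\ell$. Let $v$ have degree one and large residue characteristic $p$, and suppose that $\Theta$ is nilpotent at $v$. By Lemma \ref{crys}, $p\varphi$ acts on $\fp_\dR/\fm_\dR$. Modulo $p$ it kills $F^0$, and it induces $-\Theta$ on the quotient by Lemma \ref{taylor}(iii). So all its eigenvalues have positive valuation, and $a_v\in\Z_p$. Thus $a_v$ is an integer, with $|a_v|\leqslant r$ and $a_v\equiv r\bmod\ell$. This forces $a_v=r$.

If this happened at almost all places of degree one, $\Lambda_\ell$ would have trivial semisimplification by Chebotarev's theorem. But it has a non-zero Hodge-Tate weight, since $F^0\Lambda\neq\Lambda_\C$.
\end{proof}

\section{The typical Hodge locus}\label{s6}

If $\V$ is of Shimura type, its period map $S\to X$ is algebraic, by \cite{BBKT} and the definable Chow theorem.

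\subsection{Maximal subclasses}

\begin{proposition}\label{exact}
Assume that $\V$ is pulled back from $X$ as in Setting \ref{standard}, with generic class $(\PP,D)$. If $(\M,D_\M)$ is maximal and $\V$-likely, the exact frames are Zariski-dense in $\Fr$.
\end{proposition}

\begin{proof}
Let $\mathscr U\subset\Fr^\circ$ be open and non-empty. We construct an exact frame in $\mathscr U$.

\emph{Step 1: the starting point.} Some frame of $\mathscr U$ lies over a Hodge generic point. Replace $S$ by a smooth irreducible subvariety of dimension $c$ through this point, for which the frame is still transverse. The generic class is unchanged, and $(\M,D_\M)$ is still likely by Lemma \ref{lik}. From now on $\HH$, $\fe$ and $\delta$ refer to this subvariety. Let $n$ and $\Fr^*$ be given by Proposition \ref{arc}.

By Proposition \ref{ratdense} there is a rational frame $\omega=\beta_zgm$ in $\mathscr U\cap\Fr^*$. Let $Z\to X$ be the mixed Shimura variety of $(g\M g^{-1},gD_\M)$. We also write $z$ for the corresponding points of $X$ and $Z$. The map $\varpi_\omega$ is defined on the germ of $X$ at $z$, and identifies the germs of $X$ and $Z$ with those of $\fn$ and $\fn_\M$ at $0$.

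\emph{Step 2: spreading out.} Choose a smooth finitely generated $\Z$-algebra $R\subset\C$, containing $\cO_E[1/b]$, over which $S$, $Z$, $z$, $\mathscr U$, $\omega$, $F_0$, the spaces $\fn,\fn_\M,\fe$ and the jet of order $n$ of $\varpi_\omega$ have models. After localizing $R$ we may assume that:
\begin{itemize}
\item $\omega$ is an $R$-point of $\mathscr U$, and $T_zS\oplus T_zZ=T_zX$ over $R$;
\item the primes up to $n+\dim V+3$ are invertible in $R$;
\item no triple $(\psi,\gamma,f)$ as in Proposition \ref{arc} exists over any field which is an $R$-algebra.
\end{itemize}
The last point can be achieved because these triples form an $R$-scheme of finite type with empty generic fiber.

Specialize $R$ to a number field and apply Lemma \ref{prime}. We obtain a homomorphism $R\to k=\overline{\mathbb F}_p$ at which $\Theta$ is not nilpotent on $T_{\bar z}X/T_{\bar z}Z$. Lift it to an injection $R\to W$, by sending \'etale coordinates to algebraically independent elements. Then choose an $R$-isomorphism $\overline{K_0}\cong\C$. We are in the situation of Sect. \ref{s5}. We view $p$-adic periods in $\fn$ by means of $\omega$; they are given by the power series $\varpi_\omega$.

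\emph{Step 3: a new rational frame.} Identify $T_{\bar z}S$ with $T_{\bar z}X/T_{\bar z}Z$. By Lemma \ref{taylor}(i), the map
\[
B_S(z)\longrightarrow(\fn/\fn_\M)(\cO),\qquad x\mapsto\varpi_\omega(x)/\pi,
\]
reduces to the \'etale map $v\mapsto v+\Theta(v)$. A $p$-linear operator over $k$ which is not nilpotent has a vector $v\neq0$ with $\Theta(v)=-v$. By Hensel's lemma there is a point $s\in B_S(z)$, with $s\not\equiv z\bmod\pi^2$, whose period $u=\varpi_\omega(s)$ lies in $\fn_\M$. The power series $\varpi_\omega$ maps $S$ into $\fn_\HH$, so $u\in\pi\fe(\cO)$. By Hensel's lemma on $Z$, there is also a point $z'\in B_Z(z)$ with period $u$. Put
\[
\omega_s=\tau_s^{-1}\,\omega\exp(u),\qquad\omega_{z'}=\tau_{z'}^{-1}\,\omega\exp(u).
\]
These are frames, since transport preserves the flat tensors. The first is congruent to $\omega$ modulo $\pi$, so it lies in $\mathscr U$. The second also respects the tensors defining $\M$, which are flat on $Z$. So $\omega_{z'}=\beta_{z'}gm'$, with $m'\in\M(\C)$ and $h(z')\in gD_\M$.

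By Lemma \ref{isog}, $\tau_s^{-1}\tau_{z'}\beta_{z'}=\beta_sg_1$ for a rational automorphism $g_1$ of $V$ with $g_1h(z')=h(s)$. It fixes the tensors defining $\PP$, so $g_1\in\PP(\Q)$. Hence $\omega_s=\beta_s\,g_1g\,m'$ is rational.

\emph{Step 4: exactness.} Let $G\subset\PP_\C$ be the complexified Mumford-Tate group of $s$, carried to $V_\C$ by $\omega^{-1}\tau_s$. It is defined over $K_0$ by Lemma \ref{crys}. It satisfies $G\HH_\C=\PP_\C$, and one of its cocharacters splits $F=\exp(u)F_0$. The dimension of $GF$ is that of the Mumford-Tate domain of $s$.

Suppose that $\omega_s$ is not exact. Then $\dim GF<\dim D_\M$. By Lemma \ref{degree}, $f(u)=0$ for a non-zero polynomial $f$ on $\fe$ of degree at most $\delta$, with coefficients in $K_0$. After scaling, $f$ has coefficients in $W$ and non-zero reduction $\bar f$.

As $n\leqslant p-1$, we have $\cO/\pi^n=k[T]/T^n$ with $T=\pi$, and $W$ maps into $k$. So $s$ reduces to a jet $\gamma\in S(k[T]/T^n)$ with $\gamma(0)=\bar z$ and $\gamma'(0)=v\neq0$. By Lemma \ref{taylor}(ii), $u$ reduces to
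\[
\eta=\exp(T\psi)\,\varpi_\omega(\gamma),\qquad\psi=\omega^{-1}\psi(v)\,\omega,
\]
and $\psi$ is a nilpotent element of $\fp_k$. Moreover $\eta$ lies in $\fe$ and $\bar f(\eta)=0$. The triple $(\psi,\gamma,\bar f)$ contradicts the choice of $R$.
\end{proof}

\subsection{Arbitrary subclasses}

\begin{proposition}\label{anytype}
Let $\V$ be as in Proposition \ref{exact}, and let $(\M,D_\M)$ be any strict $\V$-likely subclass. Then exact transverse frames exist over a Zariski-dense subset of $S$.
\end{proposition}

\begin{proof}
Since $S$ can be shrunk, it suffices to find one such frame. We argue by induction on $\dim D$. If $(\M,D_\M)$ is maximal, Proposition \ref{exact} applies. Otherwise choose a maximal subclass $(\LL,D_\LL)$ containing it. This subclass is likely, and has the same variety of frames. By Proposition \ref{exact}, some frame $\omega=\beta_sgl$ is exact for $\LL$ and transverse for $\M$, hence also transverse for $\LL$.

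Let $X'\to X$ be the mixed Shimura variety of $(g\LL g^{-1},gD_\LL)$. In the open subset of $S\times_XX'$ where the two maps are transverse, let $S_1$ be the component through $s$. It is smooth, and by exactness its generic class is the standard class $(g\LL g^{-1},gD_\LL)$. On $S_1$, with base filtration $gF_0$, the frame $\omega g^{-1}$ is transverse for $g\M g^{-1}$. So this subclass is likely on $S_1$. By induction, $S_1$ has a frame $\omega_1$ which is exact and transverse for $g\M g^{-1}$. Then $\omega_1g$ is an exact frame on $S$. It is transverse, because $S$ is transverse to $X'$ along $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). By Theorem \ref{thmtrans}, (i) implies that a conjugate of $(\M,D_\M)$ is likely. This gives (iii), as (\ref{likely}) is invariant under conjugation. Assume (iii). We reduce to Proposition \ref{anytype}.

By Pink's reduction lemma (\cite[2.26]{Pin}, \cite[Lem. 2.12]{Gao}), there is a surjection $(\PP',D')\to(\PP,D)$, with kernel trivial or one-dimensional of weight $-2$, such that $(\PP',D')$ embeds in the product of a pure Shimura datum $(\G_0,D_0)$ and data of Siegel type. If the kernel is not trivial, replace $S$ by the pull-back of the resulting $\Gm$-torsor, and $(\M,D_\M)$ by its preimage. The generic class becomes $(\PP',D')$. Transverse frames lift, and exact transverse frames project to exact transverse frames. So we may assume $\PP'=\PP$.

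Write $\G_0^\ad=\G_{\mathrm{ab}}\times\G$, where $\G$ is the product of the $\Q$-simple factors which are not of abelian type. These have real rank at least $2$. By \cite[2.3.10]{Del}, $\G_{\mathrm{ab}}$ is the adjoint group of a datum of Hodge type, with group $\G_1$. Let $\PP_2\subset\PP\times_{\G_{\mathrm{ab}}}\G_1$ be the generic Mumford-Tate group on $D$. Let $\PP_1$ be its image in the product of $\G_1$, $\G$ and the Siegel factors. Then $(\PP_1,D)$ is standard.

The maps $\PP\leftarrow\PP_2\to\PP_1$ are surjective, with central kernels of multiplicative type. So the three classes have the same domain and the same Mumford-Tate subdomains. After a finite cover of $S$, the period map lifts to a mixed Shimura variety for $\PP_1$, and the likely subdomains and typical subvarieties are unchanged. Finally, an element of $\PP_1(\Q)$ acts on $\PP_2$, and hence on $\PP$, by an inner automorphism defined over $\Q$. Proposition \ref{anytype} for $\PP_1$ therefore gives (ii).
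\end{proof}

\end{document}
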